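# Mirror self-duality of the Hilbert scheme from three matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koroteev and Zeitlin showed that the quantum equivariant K-theory of $\mathrm{Hilb}^k(\mathbb C^2)$ is unchanged when the Kähler and equivariant parameters are exchanged and $\hbar$ is inverted. We give a short, self-contained proof. Solutions of the Bethe equations correspond to triples of matrices whose three twisted commutators all equal one matrix of rank one. This description has an evident cyclic symmetry. Together with inversion of the Bethe roots, it gives every permutation of four parameters, and mirror symmetry is one of these permutations. We also obtain the isomorphism in closed form.

## 1. The theorem

Fix $k\ge1$ and let $F=\mathbb Q(t,\hbar,\xi)$. The Bethe equations of $\mathrm{Hilb}^k(\mathbb C^2)$ are

$$
\frac{s_a-1}{\hbar^{-1}s_a-1}\prod_{b\ne a}
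\frac{ts_a-s_b}{t^{-1}s_a-s_b}\cdot
\frac{\hbar^{-1}s_a-s_b}{\hbar s_a-s_b}\cdot
\frac{t^{-1}\hbar s_a-s_b}{t\hbar^{-1}s_a-s_b}=\xi^{-1},
\qquad a=1,\dots,k. \tag{1}
$$

A solution is *admissible* if the $s_a$ are nonzero and distinct and no numerator or denominator in (1) vanishes. Let $\Delta$ be the product of the linear forms that are thus required to be nonzero. Put

$$
K_k(t,\hbar,\xi)=\Big(F[s_1,\dots,s_k,\Delta^{-1}]\big/(\text{equations (1)})\Big)^{S_k}.
$$

This is the algebra $K^{q,per}_T(X_{k,\infty})$ of [KZ, §7.2], which serves there as the localized quantum equivariant K-theory of the Hilbert scheme. We have made the usual nondegeneracy convention explicit and scaled the framing parameter to $1$. Our convention for $\xi$ is that of the Bethe equations displayed in [KZ]. Statements with complex coefficients follow by extending scalars.

**Theorem 1 (mirror self-duality).** *There is an isomorphism of $F$-algebras*

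$$K_k(\xi,\hbar^{-1},t)\ \xrightarrow{\ \sim\ }\ K_k(t,\hbar,\xi).$$

*If $s^!_a$ are the Bethe variables of the source, it is given coefficientwise in $z$ by*

$$
\prod_{a}(z-s_a^!)\ \longmapsto\
\det\Big(\frac{z}{ts_a-s_b}-\frac1{ts_a-\hbar s_b}\Big)_{a,b}\Big/\det\Big(\frac1{ts_a-s_b}\Big)_{a,b}. \tag{2}
$$

For example, when $k=1$ we have $s=(\xi-1)/(\xi-\hbar^{-1})$, and (2) gives $s^!=(t-1)/(t-\hbar)$.

We prove a stronger statement. Set

$$q_1=t,\qquad q_2=\hbar/t,\qquad q_3=\xi,\qquad q_4=1/(\hbar\xi),$$

so that $q_1q_2q_3q_4=1$. The mirror substitution $(t,\hbar,\xi)\mapsto(\xi,\hbar^{-1},t)$ sends $(q_1,q_2,q_3,q_4)$ to $(q_3,q_4,q_1,q_2)$. Let $p(k)$ be the number of partitions of $k$.

**Theorem 2.** *The algebra $K_k$ is étale of dimension $p(k)$ over $F$. Its isomorphism class as an $F$-algebra is unchanged by every permutation of $q_1,q_2,q_3,q_4$.*

### Previous work

The self-duality was predicted in physics [BHOO]. The existence of the isomorphism in Theorem 1 is the main theorem of Koroteev and Zeitlin [KZ, Theorem 7.6], and theirs is the only earlier proof I know. They first establish mirror symmetry for finite type A quivers, using $\hbar$-opers, extended $QQ$-systems and resonant degenerations of the Ruijsenaars–Schneider model. They then take a direct limit of self-mirror quivers and impose periodicity.

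Mirror symmetry of vertex functions for finite type A bow varieties is proved in [BD]. The link between Bethe equations and quasimap counts is treated in [AO]. Equations (1) also govern the Fock module of quantum toroidal $\mathfrak{gl}_1$ [FJMM].

Several ideas used below are known.

- Deriving a duality from a rank-one condition on a *pair* of matrices is classical for Calogero–Moser spaces [Wi, Ob]. Such pairs are applied to Bethe equations in [Ka, GK, KZ].
- Identity (5) below is a form of the $Q\widetilde Q$-relation of [FH].
- Deforming from zero twist, as in §4, is suggested in [FJMM].
- The first step of Lemma 2 is the standard vanishing lemma for stable ADHM data [Na, Chapter 2].
- A symmetry in four parameters is expected from the $\mathcal N=8$ supersymmetry of the gauge theory [BK].

I claim no priority for the $S_4$ symmetry as such. I have not been able to consult the very recent preprint [CE], which cites [KZ].

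### What is new

The new ingredient is the three-matrix model (4), and the contribution is the resulting proof of Theorems 1 and 2. It works throughout with $k\times k$ matrices. It needs no opers, quantum groups, auxiliary quivers or previously known case of mirror symmetry. It includes a proof that the mirror roots are again admissible.

Besides basic algebra, we use Cauchy's determinant, Hensel's lemma, and two classical theorems.

- **Burnside.** If a set of $k\times k$ matrices over an algebraically closed field acts irreducibly, the words in these matrices span the full matrix algebra.
- **Procesi [Pr].** In characteristic zero, the algebra of conjugation-invariant polynomials on triples of $k\times k$ matrices is generated by finitely many traces of nonempty words.

## 2. The argument

Put $h=q_1q_2=\hbar$ and $s_a=hx_a$. Equations (1) become

$$
E_a(x):=q_3\,\frac{hx_a-1}{x_a-1}\prod_{b\neq a}
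\frac{(q_1x_a-x_b)(q_2x_a-x_b)(x_a-hx_b)}{(x_a-q_1x_b)(x_a-q_2x_b)(hx_a-x_b)}=1. \tag{3}
$$

Let $\mathcal B_{1234}$ be the set of unordered admissible solutions of (3) in $\bar F$. For any ordering $ijlm$ of $1234$, define $\mathcal B_{ijlm}$ in the same way, with parameters $(q_i,q_j,q_l,q_m)$ and with $q_iq_j$ in place of $h$. Any three of the $q_i$ are algebraically independent and generate $F$. Hence whatever we prove for one ordering holds for all.

**Definition.** A *triple* consists of three invertible $k\times k$ matrices over $\bar F$ such that

$$
X_1X_2-q_3X_2X_1\;=\;X_2X_3-q_1X_3X_2\;=\;X_3X_1-q_2X_1X_3, \tag{4}
$$

and this common matrix has rank one. Two triples are *equivalent* if they differ by simultaneous conjugation and a common nonzero scalar factor. Let $\mathcal Z_{123}$ be the set of equivalence classes.

We prove the following three propositions in §§3–5.

**Proposition A.** *There is a $\mathrm{Gal}(\bar F/F)$-equivariant injection $\mathcal B_{1234}\to\mathcal Z_{123}$.*

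**Proposition B.** *The set $\mathcal B_{1234}$ contains at least $p(k)$ solutions at which the Jacobian of (3) is invertible.*

**Proposition C.** *The set $\mathcal Z_{123}$ has at most $p(k)$ elements.*

**Proof of Theorem 2.** By the three propositions, the injection is a bijection, both sets have $p(k)$ elements, and every admissible solution is simple. So $K_k$ is étale of dimension $p(k)$. It is the algebra of Galois-equivariant functions $\mathcal B_{1234}\to\bar F$.

If $(X_1,X_2,X_3)$ is a triple for $(q_1,q_2,q_3)$, then $(X_2,X_3,X_1)$ is a triple for $(q_2,q_3,q_1)$. This gives a Galois-equivariant bijection

$$\rho:\mathcal B_{1234}\cong\mathcal Z_{123}\cong\mathcal Z_{231}\cong\mathcal B_{2314}.$$

Next, the substitution $x_a\mapsto1/(hx_a)$, $q_3\mapsto q_4$ turns $E_a$ into $E_a^{-1}$ and preserves admissibility. This gives a Galois-equivariant bijection

$$\sigma:\mathcal B_{1234}\cong\mathcal B_{1243}.$$

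The permutations $(123)$ and $(34)$ generate $S_4$, and the theorem follows. ∎

In particular, the isomorphism of Theorem 1 is induced by

$$
\mathcal B_{1234}\xrightarrow{\rho}\mathcal B_{2314}\xrightarrow{\sigma}\mathcal B_{2341}\xrightarrow{\rho}\mathcal B_{3421}\xrightarrow{\sigma}\mathcal B_{3412}.
$$

We compute this composite in §6, which is needed only for formula (2).

## 3. From Bethe roots to triples: proof of Proposition A

Let $x$ be an admissible solution, and put

$$Y(z)=(z-1)\prod_{c}\frac{(z-q_1x_c)(z-q_2x_c)}{(z-x_c)(z-hx_c)}.$$

By admissibility, the $2k$ poles are distinct and none cancels against the numerator. Their residues are

$$
\begin{aligned}
\operatorname{Res}_{x_a}Y&=\kappa_a(x_a-1)\prod_{b\ne a}\frac{(x_a-q_1x_b)(x_a-q_2x_b)}{x_a-hx_b},\\
\operatorname{Res}_{hx_a}Y&=-h\kappa_a(hx_a-1)\prod_{b\ne a}\frac{(q_1x_a-x_b)(q_2x_a-x_b)}{hx_a-x_b},
\end{aligned}
$$

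where

$$\kappa_a=\frac{(1-q_1)(1-q_2)x_a}{(1-h)\prod_{b\ne a}(x_a-x_b)}.$$

Thus (3) says that the two residues have the form $-q_3m_a$ and $hm_a$, with $m_a\neq0$. Expanding at infinity to find the polynomial part, we get

$$
Y(z)=z-\ell+\sum_c m_c\Big(\frac{h}{z-hx_c}-\frac{q_3}{z-x_c}\Big),
\qquad \ell=1-(1-q_1)(1-q_2)\sum_cx_c. \tag{5}
$$

Define $\mathbf X(x)=(X_1,X_2,X_3)$ by

$$
(X_1)_{ab}=\frac{m_a}{x_a-q_2x_b},\qquad
(X_2)_{ab}=\frac{m_a}{x_b-q_1x_a},\qquad
X_3=\operatorname{diag}(x_a). \tag{6}
$$

All three matrices are invertible, the first two by Cauchy's determinant. The second and third expressions in (4) visibly equal the rank-one matrix with $(a,b)$ entry $m_a$.

For the first expression, put $v=q_1x_a$ and $v'=q_2x_b$. By (5),

$$
\begin{aligned}
(X_1X_2-q_3X_2X_1)_{ab}
&=m_a\sum_cm_c\Big(\frac{h}{(v-hx_c)(v'-hx_c)}-\frac{q_3}{(v-x_c)(v'-x_c)}\Big)\\
&=m_a\Big(1-\frac{Y(v)-Y(v')}{v-v'}\Big)=m_a,
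\end{aligned}
$$

because $v$ and $v'$ are zeros of $Y$. If $v=v'$, the quotient means $Y'(v)$, which vanishes because the zero is then double. So $\mathbf X(x)$ is a triple.

Permuting the roots conjugates $\mathbf X(x)$, and the construction commutes with the Galois action.

Finally, suppose $\mathbf X(x)$ and $\mathbf X(x')$ are equivalent. The spectra of the third matrices show that $x'=\gamma x$ after reordering, for some scalar $\gamma$. The product in (3) is scale invariant, and $z\mapsto(hz-1)/(z-1)$ is injective. Hence $x'=x$. ∎

## 4. At least $p(k)$ solutions: proof of Proposition B

We solve (3) in power series in $q_3$ over $\mathbb Q(q_1,q_2)$.

Let $D\subset\mathbb Z_{\ge0}^2$ be a Young diagram with $k$ boxes, and index the roots by its boxes. Order $\mathbb Z_{\geq 0}^2$ coordinatewise, and let $e_1,e_2$ be the unit vectors. For $a=(i,j)$ put

$$q^a=q_1^iq_2^j,\qquad n(a)=\#\{b\in D:b\ge a\}.$$

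Then $n(a)=0$ for $a\notin D$. For $a\in D$, inclusion–exclusion gives

$$n(a)=1+n(a+e_1)+n(a+e_2)-n(a+e_1+e_2). \tag{7}$$

Make the triangular change of variables

$$x_a=q^a\Big(1+\sum_{b\le a}q_3^{\,n(b)}y_b\Big),\qquad a\in D,$$

which is invertible over $F$. Set $y_a=1$ for $a\notin D$. Since $n$ is strictly decreasing on $D$,

$$
x_0-1=q_3^{\,n(0)}y_0,\qquad
x_a-q^{a-b}x_b=q^aq_3^{\,n(a)}\big(y_a+O(q_3)\big)\quad\text{for }b<a\text{ in }D. \tag{8}
$$

At $q_3=0$ we have $x_a=q^a$. So the only linear factors of $E_a$ that vanish there are the following, whenever the boxes involved lie in $D$.

- *Factors involving earlier boxes.* The denominator contains $x_a-q_1x_{a-e_1}$ and $x_a-q_2x_{a-e_2}$, or $x_a-1$ if $a=0$. The numerator contains $x_a-hx_{a-e_1-e_2}$. By (8), each has leading term a nonzero constant times $q_3^{n(a)}y_a$. For every box $a$, the denominator has exactly one more such factor than the numerator.
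- *Factors involving later boxes.* The numerator contains $q_1x_a-x_{a+e_1}$ and $q_2x_a-x_{a+e_2}$. The denominator contains $hx_a-x_{a+e_1+e_2}$.

By (7) and (8), the powers of $q_3$ in $E_a$ cancel. Hence $E_a\in\mathbb Q(q_1,q_2)[y^{\pm1}][[q_3]]$, and

$$
E_a=\gamma_a\,\frac{y_{a+e_1}\,y_{a+e_2}}{y_a\,y_{a+e_1+e_2}}+O(q_3),\qquad \gamma_a\in\mathbb Q(q_1,q_2)^\times.
$$

At $q_3=0$ the system $E_a=1$ is triangular. Solving from the outer boxes inward gives a solution with all $y_a\ne0$ and with invertible Jacobian. Hensel's lemma lifts it to a power series solution with the same properties.

The resulting $x$ is admissible, by (8) and because $x_a\equiv q^a \pmod{q_3}$. Its Jacobian is invertible, so its coordinates are algebraic over $F$. Different diagrams give different sets $\{q^a\}$, and hence different unordered solutions. ∎

## 5. At most $p(k)$ triples: proof of Proposition C

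We let $q_1,q_2,q_3$ tend to $1$. Each triple will degenerate to a monomial ideal of colength $k$ in two variables, and this ideal will determine the triple.

Write the rank-one matrix in (4) as $uw$, with $u$ a column and $w$ a row. Indices $i$ are read modulo $3$.

**Lemma 1.** *Every triple has the following properties.*

1. *It acts irreducibly.*
2. *The quantity $\operatorname{tr}X_i/(1-q_i)$ does not depend on $i$.*
3. *The matrix $S=q_2X_1+q_3X_2+q_1X_3$ satisfies $Su=\lambda u$ for some scalar $\lambda$.*

*Proof.* (1) Let $U$ be an invariant subspace. If $u\in U$, then $uw$ acts as zero on the quotient by $U$. Otherwise it acts as zero on $U$. On that space, of dimension $d$, we have $X_1X_2=q_3X_2X_1$. Taking determinants gives $q_3^d=1$, so $d=0$.

(2) Multiply the last equality in (4) by $X_3^{-1}$ and take traces. Then rotate the indices.

(3) Put $R_i=X_{i+1}X_{i+2}-q_iX_{i+2}X_{i+1}$. Expanding both sides shows that

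$$q_2X_1R_1+q_3X_2R_2+q_1X_3R_3=q_3R_1X_1+q_1R_2X_2+q_2R_3X_3$$

for any three matrices. With all $R_i=uw$, this says that $Suw$ has image in the line spanned by $u$. ∎

### The equations in the limit

Put $\epsilon=3-q_1-q_2-q_3$ and write $q_i=1-\epsilon c_i$. Then $c_1+c_2+c_3=1$ and $F=\mathbb Q(c_1,c_2,\epsilon)$. Let $\Bbbk$ be an algebraic closure of $\mathbb Q(c_1,c_2)$.

Given a triple, put $N=(S-\lambda)/\epsilon$. The array $(X_1,X_2,X_3,N,u,w,\lambda)$ satisfies

$$
\begin{gathered}
X_iX_{i+1}-q_{i+2}X_{i+1}X_i=uw,\qquad \sum_iq_{i+1}X_i=\lambda+\epsilon N,\qquad Nu=0,\\
[N,X_i]=(c_{i+2}-c_i)\,uw+q_{i+2}c_{i+2}X_{i+1}X_i-q_ic_{i+1}X_iX_{i+2}.
\end{gathered} \tag{9}
$$

The last line follows by substituting $[X_i,X_{i+1}]=uw-\epsilon c_{i+2}X_{i+1}X_i$ into $[S,X_i]$.

Equations (9) are polynomial in $\epsilon$. Let $A$ be either $\Bbbk$ or the dual numbers $\Bbbk[\delta]/(\delta^2)$. A *limit array* over $A$ is a solution of (9) at $\epsilon=0$ such that the words in the $X_i$, applied to $u$, span $A^k$.

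Define an $A$-linear derivation of $A[z_1,z_2,z_3]$ by

$$\partial z_i=z_i\,(c_{i+2}z_{i+1}-c_{i+1}z_{i+2}).$$

It kills $z_1+z_2+z_3$. As a vector field, it vanishes at the point $c=(c_1,c_2,c_3)$.

**Lemma 2.** *In a limit array, $w=0$ and the $X_i$ commute. The map $f\mapsto f(X)u$ identifies $A^k$ with a quotient $A[z_1,z_2,z_3]/I$. The ideal $I$ contains $z_1+z_2+z_3-\lambda$ and is $\partial$-stable, and $N$ acts as $\partial$.*

*Proof.* We have $X_3=\lambda-X_1-X_2$ and $[X_1,X_2]=uw$. To get $w=0$, it suffices to show that $wWu=0$ for every word $W$ in $X_1,X_2$. We use induction on the length of $W$.

Swapping adjacent distinct letters changes $wWu$ by $\pm(wW'u)(wW''u)$ with $W',W''$ shorter, which is zero. So if $W$ has $i$ letters $X_1$ and $j$ letters $X_2$, then

$$0=\operatorname{tr}[X_1,X_1^iX_2^{j+1}]=\sum_{r=0}^jwX_2^{j-r}X_1^iX_2^ru=(j+1)\,wWu.$$

This also covers the empty word. Hence $w=0$, and the $X_i$ commute. Now (9) gives $Nf(X)u=(\partial f)(X)u$, and the remaining claims follow. ∎

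Let $\mathfrak n\subset\Bbbk[z_1,z_2,z_3]$ be the ideal of the point $c$.

**Lemma 3.** *Consider the $\partial$-stable ideals $I\subset A[z_1,z_2,z_3]$ that contain $z_1+z_2+z_3-1$ and $\mathfrak n^{2k}$, and whose quotient is free of rank $k$ over $A$. For $A=\Bbbk$ there are at most $p(k)$ of them. Over the dual numbers, each equals $A\otimes I_0$, where $I_0$ is its reduction modulo $\delta$.*

*Proof.* The derivation $\partial$ acts on the finite-dimensional local algebra

$$P=\Bbbk[z_1,z_2,z_3]/(z_1+z_2+z_3-1,\ \mathfrak n^{2k}).$$

In the coordinates $z_1-c_1$ and $z_2-c_2$, its linear part is

$$\begin{pmatrix}c_1c_2&c_1(c_2+c_3)\\-c_2(c_1+c_3)&-c_1c_2\end{pmatrix}.$$

This matrix has trace $0$ and determinant $c_1c_2c_3$, so its eigenvalues are $\pm\omega\neq0$. Fix generators $\alpha,\beta$ of the maximal ideal of $P$ that are generalized eigenvectors of $\partial$ for $\omega$ and $-\omega$. By the Leibniz rule, $\alpha^i\beta^j$ lies in the generalized eigenspace for $(i-j)\omega$.

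Let $V$ be the quotient by $I$. Write $V=\bigoplus_{d\in\mathbb Z}V_d$, where $V_d$ is the generalized eigenspace for $d\omega$. Since $A$ is local, each $V_d$ is free, say of rank $r_d$. It is spanned by the monomials $\mu_d(\alpha\beta)^j$ with $j\geq0$, where $\mu_d=\alpha^d$ for $d\ge0$ and $\mu_d=\beta^{-d}$ for $d\le0$.

Apply the identity $\det(1-\tau BC)=\det(1-\tau CB)$ to the maps $\alpha:V_d\to V_{d+1}$ and $\beta:V_{d+1}\to V_d$. It shows that $\det(1-\tau\alpha\beta\mid V_d)$ does not depend on $d$. This determinant is therefore $1$, since $V_d=0$ for large $d$. By Cayley–Hamilton, $(\alpha\beta)^{r_d}V_d=0$.

So the monomials $\mu_d(\alpha\beta)^j$ with $j\ge r_d$ vanish in $V$. The remaining $k$ monomials span $V$, and hence form a basis. Thus the image of $I$ in $A\otimes P$ is spanned by monomials in $\alpha,\beta$. The monomials outside it form a Young diagram with $k$ boxes, which determines $I$. Both claims follow. ∎

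### Proof of Proposition C

Take any finite set of pairwise inequivalent triples. Embed $\bar F$ in the field of Puiseux series in $\epsilon$ over $\Bbbk$. By the Nullstellensatz, the triples remain inequivalent. We may work over $L=\Bbbk((\pi))$, where $\pi=\epsilon^{1/n}$ and $n$ is sufficiently divisible. Put $\mathcal O=\Bbbk[[\pi]]$, and denote reduction modulo $\pi$ by a bar.

**Step 1: each triple has a limit.** Procesi's generating traces do not all vanish on the triple, since $X_1$ is not nilpotent. Enlarging $n$ if needed, rescale the triple so that all these traces lie in $\mathcal O$ and at least one is a unit. Then the trace of every word lies in $\mathcal O$.

By Lemma 1(1) and Burnside's theorem, some $k^2$ words form a basis of $\mathrm{Mat}_k(L)$. Every word lies in the $\mathcal O$-span of the dual basis for the trace form. So the algebra $\mathcal O\langle X_1,X_2,X_3\rangle$ is a finitely generated $\mathcal O$-module, and

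$$M=\mathcal O\langle X_1,X_2,X_3\rangle\,u$$

is a lattice in $L^k$ preserved by the $X_i$.

The whole array is integral in a basis of $M$:

- $\lambda\in\mathcal O$, because it is an eigenvalue of $S$.
- $wM\subset\mathcal O$, because $uwM\subset M$ and $u\notin\pi M$.
- $NM\subset M$, because $Nu=0$ and each $[N,X_i]$ preserves $M$ by (9).

Reduction modulo $\pi$ gives a limit array over $\Bbbk$. Let $I$ be its ideal from Lemma 2.

**Step 2: the limit is supported at one point.** For every polynomial $f$ we have $\operatorname{tr}(\partial f)(\bar X)=\operatorname{tr}[\bar N,f(\bar X)]=0$. The left side is the sum of the values of $\partial f$ over the support of $I$, counted with multiplicity. The differentials of $f$ at these points can be prescribed independently. So the vector field $\partial$ vanishes at each point of the support.

A zero of $\partial$ with at least two nonzero coordinates is proportional to $c$. Since $z_1+z_2+z_3-\bar\lambda\in I$, the support lies among the points

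$$\bar\lambda c,\qquad(\bar\lambda,0,0),\qquad(0,\bar\lambda,0),\qquad(0,0,\bar\lambda).$$

Some nonempty word has unit trace, so $\bar\lambda\ne0$. Rescale the triple by the unit $\lambda^{-1}$, so that $\lambda=1$.

Let $n_0,n_1,n_2,n_3$ be the multiplicities of the four points. By Lemma 1(2), the quantity

$$\operatorname{tr}\bar X_i/c_i=n_0+n_i/c_i$$

does not depend on $i$. For $i\ne j$ the ratio $c_i/c_j$ is not a rational number, so $n_1=n_2=n_3=0$. Thus $I$ is supported at $c$ and contains $\mathfrak n^k$. By Lemma 3, there are at most $p(k)$ possibilities for $I$.

**Step 3: the limit determines the triple.** Suppose two of our triples, normalized by $\lambda=1$, give the same ideal $I$. Choose words $W_1=1,W_2,\dots,W_k$ whose images form a basis of $\Bbbk[z_1,z_2,z_3]/I$. For each triple, the vectors $W_j(X)u$ form a basis of its lattice, by Nakayama's lemma.

Written in these bases, the two arrays $\mathbf a$ and $\mathbf a'$ are solutions over $\mathcal O$ of (9) and of

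$$\lambda=1,\qquad W_j(X)u=\text{the $j$th standard basis vector}\quad(1\le j\le k). \tag{10}$$

By Lemma 2, a limit array over $A$ that satisfies (10) is determined by its ideal. Hence $\bar{\mathbf a}=\bar{\mathbf a}'$.

Suppose $\mathbf a\ne\mathbf a'$. Write $\mathbf a'=\mathbf a+\pi^r\mathbf v$ with $r\ge1$, $\mathbf v$ integral and $\bar{\mathbf v}\neq0$. Subtract the equations for $\mathbf a$ from those for $\mathbf a'$, divide by $\pi^r$, and reduce modulo $\pi$. This shows that $\bar{\mathbf a}+\delta\bar{\mathbf v}$ is a limit array over the dual numbers satisfying (10).

Its ideal contains $\mathfrak n^{2k}$, because $\mathfrak n^k$ acts by matrices divisible by $\delta$. By Lemma 3, this ideal is $A\otimes I$, which is also the ideal of the constant array $\bar{\mathbf a}$. Therefore $\bar{\mathbf v}=0$, a contradiction.

So $\mathbf a=\mathbf a'$, and the two triples are equivalent. Our set therefore has at most $p(k)$ elements. ∎

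This completes the proof of Theorem 2, and with it the main theorem of [KZ].

## 6. The explicit formula

It remains to prove (2). Write $\operatorname{Sp}$ for the multiset of eigenvalues of a matrix.

**The map $\rho$.** For a triple, put $\nu=\lambda+(1-q_1)(1-q_2)\operatorname{tr}X_3$. This quantity scales linearly with the triple. By Lemma 1(2) and the cyclic symmetry of $S$, it is invariant under rotation.

For the triple (6) we may take $u_a=m_a$. Then (5) gives

$$
\frac{(Su)_a}{m_a}=q_1x_a+\sum_cm_c\Big(\frac{q_2}{x_a-q_2x_c}+\frac{q_3}{x_c-q_1x_a}\Big)=Y(q_1x_a)+\ell=\ell .
$$

So $\lambda=\ell$ and $\nu=1$. Consequently $\mathbf X(\rho x)$ is conjugate to $(X_2,X_3,X_1)(x)$, with no rescaling. In particular,

$$
\rho x=\operatorname{Sp}X_1(x),\qquad
\operatorname{Sp}(X_1X_3^{-1})(\rho x)=\operatorname{Sp}(X_2X_1^{-1})(x). \tag{11}
$$

**The map $\sigma$.** The function $Y$ attached to $\sigma x$ is $-zY(1/z)$. Its residue at $1/x_a$ shows that $m_a$ is replaced by $-q_3m_a/(hx_a^3)$. Hence

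$$X_1(\sigma x)_{ab}=-q_3\,\frac{m_ax_b}{x_a^2\,(x_b-q_2x_a)}.$$

Transposing and conjugating by a diagonal matrix gives

$$\operatorname{Sp}X_1(\sigma x)=\operatorname{Sp}(-q_3X_1X_3^{-1})(x). \tag{12}$$

**The composite.** Apply (12) to $\rho x$, whose third parameter is $q_1$, and use (11):

$$
\rho\sigma\rho x=\operatorname{Sp}X_1(\sigma\rho x)=\operatorname{Sp}(-q_1X_1X_3^{-1})(\rho x)=\operatorname{Sp}(-tX_2X_1^{-1})(x).
$$

The mirror roots are $s^!=q_3q_4\cdot\sigma\rho\sigma\rho x$, which are the reciprocals of these eigenvalues. They are therefore the roots of $\det(ztX_2+X_1)$. By (6) and $s=\hbar x$,

$$(ztX_2+X_1)_{ab}=-t\hbar\,m_a\Big(\frac z{ts_a-s_b}-\frac1{ts_a-\hbar s_b}\Big).$$

This proves (2) at every $\bar F$-point. Since $K_k$ is reduced, (2) holds in $K_k$. ∎
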